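\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Decay of Jaffe-Wilczek tetraquarks to all orders in the heavy-quark limit, and the Z(4430)}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
The decay of radially excited diquark-antidiquark states into a quarkonium and a light meson is solved in the heavy-quark limit of a linear flip-flop model with colour. Rescattering is kept to all orders and no excitation of the mesons or diquarks is dropped. We prove that the decay is exponential, with a width proportional to $M^{-4/3}$, and derive the partial widths. The ratio $\Gamma(\pi\psi(2S))/\Gamma(\pi J/\psi)$ of the $2S$ tetraquark tends to $12.1$, a number fixed by two zeros of the Airy function. The measured ratio is about 11.
\end{abstract}

\keywords{Tetraquark, Flip-flop, Decay Width, Heavy-quark limit}
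\classification{12.39.Mk, 12.39.Pn}

\maketitle

\section{Introduction}

The charged state $Z(4433)$, now usually called $Z(4430)$, was found by Belle \cite{Belle08} and confirmed by LHCb \cite{LHCb14}. Maiani, Polosa and Riquer identified it with a radially excited diquark-antidiquark pair, and linked that excitation to its decay into $\psi(2S)$ \cite{Maiani}. It has also been described as a molecule \cite{Cheng} or as hadrocharmonium \cite{DV}, and a triangle singularity remains consistent with the data \cite{LHCb26}.

The state decays to $\pi\psi(2S)$ about ten times more often than to $\pi J/\psi$ \cite{Belle1314}. Cardoso and Bicudo estimated these two widths as $4.6$ and $0.2$ MeV in a flip-flop model \cite{CB}. They worked at lowest order, without colour wavefunctions and without the meson-meson interaction. They later gave unitary numerical treatments of a two-variable model \cite{BC11} and of a coloured $qq\bar Q\bar Q$ model with a truncated set of channels \cite{BC16}. Other approaches \cite{BHL,Goerke,Agaev,Wang} give ratios between $0.1$ and $76$. As far as we know, none of these calculations has a limit in which its approximations are shown to become exact.

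Here we show that, once colour is included, a large heavy-quark mass provides such a limit for the flip-flop decay to hidden charm.

\section{Potential, spectrum and wavefunctions}

Consider $qQ\bar q\bar Q$, with light mass $m$, heavy mass $M$ and string tension $\sigma$. We set $\hbar=\sigma=m=1$, so the unit of energy is $(\sigma^2/m)^{1/3}$. The small parameter $\epsilon$ is defined by
\begin{equation}
\epsilon^3=\eta=\frac{m}{m+M}.
\end{equation}
Throughout, $C$ denotes constants independent of $\epsilon$, and $x_+=\max(x,0)$.

The meson coordinates are $\boldsymbol\rho=\mathbf r_q-\mathbf r_{\bar q}$, $\mathbf R=\mathbf r_Q-\mathbf r_{\bar Q}$, and the separation $\mathbf r$ of the two mesons, with conjugate momentum $\mathbf k$. With $\mathbf D=\boldsymbol\rho-\mathbf R$, the diquark coordinates are
\begin{equation}
\mathbf a=\mathbf r_q-\mathbf r_Q=\mathbf r+\tfrac12\mathbf D,\qquad
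\mathbf b=\mathbf r_{\bar q}-\mathbf r_{\bar Q}=\mathbf r-\tfrac12\mathbf D,\qquad
\mathbf r_T=\mathbf R+\eta\mathbf D .
\end{equation}
These changes of variables have unit Jacobian. The two-meson and the Jaffe-Wilczek string energies are those of \cite{CB},
\begin{equation}
V_M=\rho+R,\qquad V_T=a+b+r_T,\qquad U=(V_M-V_T)_+ .
\end{equation}
As in \cite{BC16}, both have the same additive constant, which we drop. We keep only these two string configurations, and we omit Coulomb and spin forces.

Let $|1\rangle$ and $|8\rangle$ be the singlet-singlet and octet-octet colour states of $(q\bar q)(Q\bar Q)$. The diquark-antidiquark colour state is $(|1\rangle+\sqrt2|8\rangle)/\sqrt3$. We use the colour rule of \cite{BC16}: the lower string energy acts on its own colour state, and the higher one on the orthogonal state. In the basis $|1\rangle,|8\rangle$ this gives
\begin{equation}
H=\begin{pmatrix}H_1&0\\0&H_8\end{pmatrix}-UJ,\qquad
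J=\frac13\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix},\qquad J^{-1}=3J,
\label{H}
\end{equation}
where $H_1$ and $H_8$ are the kinetic energy plus $V_M$ and plus $V_T$, respectively.

Both operators separate. Write $h_x=-\nabla_x^2+x$ and $\mathbf X=\mathbf r_T/\epsilon$. Then
\begin{eqnarray}
H_1&=&\frac{k^2}{2\mu}+h_\rho+H_Q,\qquad H_Q=-\frac{\nabla_R^2}{M}+R,\qquad \mu=2(1-\eta),\\
H_8&=&-\frac{\nabla_a^2+\nabla_b^2}{2(1-\eta)}+a+b+\epsilon\,h_X .
\end{eqnarray}
The s-wave levels of $h$ are $\lambda_n=2.33811,\ 4.08795,\ 5.52056,\dots$, where $\mathrm{Ai}(-\lambda_n)=0$. The normalized eigenfunctions are
\begin{equation}
\chi_n(x)=\frac{u_n(x)}{\sqrt{4\pi}\,x},\qquad u_n(x)=\frac{\mathrm{Ai}(x-\lambda_n)}{\mathrm{Ai}'(-\lambda_n)} .
\end{equation}
Their matrix elements of $X^2$ are known \cite{Goodmanson},
\begin{equation}
(X^2)_{nn}=\frac{8\lambda_n^2}{15},\qquad
|(X^2)_{n'n}|=\frac{24}{(\lambda_n-\lambda_{n'})^4}\quad(n'\ne n).
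\label{X2}
\end{equation}

Let $\phi$ be the diquark ground state. As $\epsilon\to0$ its reduced radial function tends to $v(x)=2^{1/6}u_1(2^{1/3}x)$. The $nS$ tetraquark and its energy are
\begin{equation}
Z=\phi(a)\,\phi(b)\,\epsilon^{-3/2}\chi_n(X),\qquad
E_n=2^{2/3}(1-\eta)^{-1/3}\lambda_1+\epsilon\lambda_n .
\end{equation}
We place it in the confined colour state $|8\rangle$, so it is a hidden-colour state in the sense of Lenz et al.\ \cite{Lenz}. We keep $n$ fixed and work at zero total orbital angular momentum.

Since $E_n\to3.7115$, only the $1S$ and $1P$ light mesons can be emitted. Indeed, radial excitations lie at or above $\lambda_2$. For orbital momentum $l\ge2$, the hydrogen inequality $\langle-\nabla^2\rangle\ge(l+1)^2\langle1/\rho\rangle^2$ gives
\begin{equation}
h_\rho\ge\min_x\,(9/x^2+x)>3.93 .
\label{closed}
\end{equation}
The number of open quarkonium channels, however, grows without bound as $\epsilon\to0$.

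We also need $\langle\rho^3\rangle$ for the two open light mesons. A level $e$ of $h_\rho$ obeys the hypervirial relations \cite{QR}, for $s=0,1,2$,
\begin{equation}
(4s+6)\langle\rho^{s+1}\rangle=4(s+1)\,e\,\langle\rho^s\rangle+s\,[s^2-(2l+1)^2]\langle\rho^{s-2}\rangle .
\end{equation}
For $1P$ we use $\langle1/\rho\rangle\ge1/\langle\rho\rangle=3/(2e)$ and the Gaussian variational bound $e^3\le120/\pi$. This gives
\begin{equation}
\langle\rho^3\rangle_{1S}=\frac{16\lambda_1^3+15}{35}<6.28,\qquad
\langle\rho^3\rangle_{1P}\le\frac{16e^3-61}{35}<15.72 .
\label{moments}
\end{equation}

Finally we describe the region where the string flips. Write $U=(L-S)_+$, with $L=\rho+R-r_T$ and $S=a+b\ge\max(2r,D)$. The triangle inequality gives $\rho\le r_T+(1-\eta)D$ and $R\le r_T+\eta D$. Hence, for $\eta\le1/2$,
\begin{equation}
U\le(L-D)_+\le\min(R,r_T),\qquad
U\le(\rho-S)_++2\eta\rho\,\theta(\rho-r).
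\label{Ubound}
\end{equation}
At fixed $\mathbf D$ and $\mathbf r_T$, the support of $U$ in $\mathbf r$ is the spheroid $S<L$. Its volume is
\begin{equation}
\frac{\pi}{6}L(L^2-D^2)\le C\,d\,(D+d)^2,\qquad d=\min(R,r_T).
\label{volume}
\end{equation}
In the tetraquark $d$ is of order $\epsilon$. So the string flips only in a volume of order $\epsilon$, and it gains only an energy of order $\epsilon$.

\section{Decay by a single quark exchange}

Let $\alpha$ label a pair of mesons, with wavefunctions $\varphi_\alpha(\boldsymbol\rho)$ and $\psi_\alpha(\mathbf R)$ and threshold $e_\alpha$. The golden rule for eq.~(\ref{H}) reads
\begin{eqnarray}
\Gamma_\alpha&=&\frac29\int\frac{d^3p}{(2\pi)^2}\,
\delta\Big(e_\alpha+\frac{p^2}{2\mu}-E_n\Big)|A_\alpha(\mathbf p)|^2,
\qquad \Gamma=\sum_\alpha\Gamma_\alpha,\label{GR}\\
A_\alpha(\mathbf p)&=&\int d^3R\,d^3\rho\,d^3r\;\psi_\alpha^*\,\varphi_\alpha^*\,e^{-i\mathbf p\cdot\mathbf r}\,UZ ,
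\end{eqnarray}
with magnetic quantum numbers summed. For now eq.~(\ref{GR}) is only a definition. The next section shows that it gives the true widths.

Since $\min(V_M,V_T)=V_M-U$, the resonating group amplitude of \cite{CB}, with its non-orthogonality term, reduces on shell to $-A_\alpha$. The colour factor $2/9$ is absent there. That paper also has a factor $1/8$ in its overlap integrals, which does not arise with our unit Jacobian.

We integrate first over $\mathbf r$, at fixed $\mathbf D$ and $\mathbf X$. After the azimuthal integration, $d^3r=(2\pi ab/D)\,da\,dS$. As $\epsilon\to0$ we have $L-D=\epsilon\,\hat{\mathbf D}\cdot\mathbf X+O(\epsilon^2)$. The spheroid shrinks to the segment $\mathbf r=(a-D/2)\hat{\mathbf D}$, and $\int dS\,U=(L-D)_+^2/2$. Therefore
\begin{equation}
\frac1{\epsilon^2}\int d^3r\,e^{-i\mathbf p\cdot\mathbf r}\,U\phi(a)\phi(b)\to
\frac{(\hat{\mathbf D}\cdot\mathbf X)_+^2}{4D}\int_0^D da\,v(a)\,v(D-a)\,e^{-i\mathbf p\cdot\hat{\mathbf D}(a-D/2)} .
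\end{equation}
Eqs.~(\ref{Ubound}) and (\ref{volume}), with the decay of the Airy functions, give dominated convergence in $\mathbf D$ and $\mathbf X$. The amplitude is quadratic in the size of the heavy pair, as in the QCD multipole expansion \cite{Peskin}, but here the power comes from string geometry.

Now take the $1S$ light meson, which we call $\pi$, and the quarkonium $\psi(n'S)$. The quarkonium wavefunction tends to $\chi_{n'}$ in the variable $X$. The momentum tends to $2\kappa$, where
\begin{equation}
\kappa^2=(2^{2/3}-1)\lambda_1=1.3734 .
\end{equation}
The angular average of $(\hat{\mathbf D}\cdot\mathbf X)_+^2$ is $X^2/6$, so the nine-dimensional integral factorizes:
\begin{equation}
\frac{A}{\epsilon^2}\to\frac{\sqrt\pi}{12}\,(X^2)_{n'n}\,I,\qquad
I=\int_0^\infty\!\!\int_0^\infty\! da\,db\;v(a)\,v(b)\,u_1(a+b)\,\frac{\sin\kappa(a-b)}{\kappa(a-b)} .
\label{amp}
\end{equation}

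We must check that the pure number $I$ does not vanish. Let $F(t)$ be the same integral with its last factor replaced by $\cos t(a-b)$. The functions $v(a)v(b)$ and $u_1(a+b)\cos t(a-b)$ solve the eigenvalue equation of $-\frac12(\partial_a^2+\partial_b^2)+a+b$, with eigenvalues $\lambda_1+\kappa^2$ and $\lambda_1+t^2$. Green's identity on the quadrant, with $v(0)=0$ and $v'(0)=\sqrt2$, gives
\begin{equation}
(\kappa^2-t^2)F(t)=\sqrt2\int_0^\infty dx\,v(x)\,u_1(x)\cos tx .
\end{equation}
Expand this to order $t^2$ and put $\omega_j=\int x^jv\,u_1\,dx$. Since $v,u_1\ge0$ and $1-y^2/6\le\sin y/y\le1$,
\begin{equation}
\frac{4\sqrt2\,\omega_0}{3\kappa^2}-\frac{\sqrt2\,\omega_2}{6}\le I\le\frac{\sqrt2\,\omega_0}{\kappa^2}.
\end{equation}
The Schwarz inequality gives $\omega_0\le1$ and $\omega_2\le2^{-1/3}(X^2)_{11}<2.315$. By the virial theorem, the mean of $h$ in the state $v$ is $2^{5/3}\lambda_1/3$. This mean is at least $\lambda_1\omega_0^2+\lambda_2(1-\omega_0^2)$, so $\omega_0>0.96$. Thus
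\begin{equation}
0.77<I<1.03 .
\label{Ibound}
\end{equation}

The total width is also of order $\epsilon^4$, despite the growing number of channels. All open channels have $p<3$. Along each direction of $\mathbf p$,
\begin{equation}
\sup_{p<3}|A_\alpha|^2\le C\int_0^3dp\,\big(|A_\alpha|^2+|\partial_pA_\alpha|^2\big).
\end{equation}
There are four open light states, each with a bounded wavefunction. We sum over the quarkonia with Bessel's inequality and use eqs.~(\ref{Ubound}) and (\ref{volume}). With eq.~(\ref{Ibound}) for the lower bound,
\begin{equation}
C^{-1}\epsilon^4\le\Gamma\le C\int d^3R\,\Big[\int d^3\rho\,d^3r\,(1+r)\,U|Z|\Big]^2=O(\epsilon^4).
\label{order}
\end{equation}

\section{Decay with quark exchange to all orders}

The interaction $U$ is not uniformly small, because quarkonia of size $R\sim1$ are open. A narrow resonance among those channels could invalidate eq.~(\ref{GR}), so we must exclude it. We use the Feshbach reduction with a factorized interaction, a standard tool in rigorous work on the golden rule \cite{JN}.

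Put $w=\sqrt U$ and $f=wZ$, and define
\begin{equation}
G_1=(H_1-z)^{-1},\qquad G_8=\big(1-|Z\rangle\langle Z|\big)(H_8-z)^{-1},\qquad K_i=wG_iw .
\end{equation}
For $\mathrm{Im}\,z>0$ let $\Psi=(H-z)^{-1}Z$ and $c(z)=\langle Z|\Psi\rangle$. Define $g_1$ and $g_8$ by $Jw\Psi=c(z)\,(g_1,g_8)$. The singlet component of $\Psi$ is then $c(z)\,G_1wg_1$, and the Schr\"odinger equation becomes
\begin{equation}
c(z)=\frac1{E_n-z-\langle f|g_8\rangle},\qquad
\begin{pmatrix}1-K_1&\sqrt2\\ \sqrt2&-1-K_8\end{pmatrix}
\begin{pmatrix}g_1\\g_8\end{pmatrix}=\begin{pmatrix}0\\f\end{pmatrix}.
\end{equation}
With $Y=(1+K_8)(3+K_8)^{-1}$ and $\tilde f(z)=3(3+K_8)^{-1}f$, the solution is
\begin{eqnarray}
g_1&=&\frac{\sqrt2}{3}\,(1-YK_1)^{-1}\tilde f(z),\label{g1}\\
\langle f|g_8\rangle&=&\Sigma_0(z)+\frac{\sqrt2}{3}\langle\tilde f(\bar z)|K_1g_1\rangle,\qquad
\Sigma_0=-\langle f|(3+K_8)^{-1}f\rangle .\label{self}
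\end{eqnarray}
We now bound these operators uniformly for $|z-E_n|\le\epsilon^{3/2}$ and small $\epsilon$.

\paragraph{The octet kernel.}
Fix a large $\Lambda$. The other levels of $H_8$ below $E_n+\Lambda\epsilon$ are finitely many tetraquarks $Z'$, at distances of order $\epsilon$ from $E_n$. Eqs.~(\ref{Ubound}) and (\ref{volume}) give $\|wZ'\|^2=O(\epsilon^2)$, so they contribute $O(\epsilon)$ to $K_8$.

On the remaining states,
\begin{equation}
U\le r_T\le H_8-E_n+\epsilon\lambda_n\le(1+\lambda_n/\Lambda)(H_8-E_n).
\end{equation}
So, up to $O(\epsilon^{1/2})$, $K_8$ is a positive operator of norm at most $1+\lambda_n/\Lambda$. Taking $\Lambda$ large, we find that $(3+K_8)^{-1}$ is bounded and $\|Y\|\le0.51$.

\paragraph{The singlet kernel.}
We split $G_1$ according to the state of the light meson. On the closed light states, eq.~(\ref{closed}) gives $H_1-\mathrm{Re}\,z\ge R\ge U$. Together they contribute at most $1$ to $\|K_1\|$.

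For the open states $l=0,1$ we use the second bound in eq.~(\ref{Ubound}). Its last term adds only $O(\eta)$ below, and its first term obeys
\begin{equation}
(\rho-S)_+\le\int_0^\rho dt\;\theta(t-2r)\,\theta(t-|\boldsymbol\rho-\mathbf R|).
\end{equation}
The last factor confines $\hat{\boldsymbol\rho}$ to a cap around $\hat{\mathbf R}$, of angle $\vartheta<\pi/2$ with $\sin\vartheta=t/\rho$. In any state with $l=0$ or $1$, this cap has probability at most $(1-\cos^{2l+1}\vartheta)/2$. So $U$, projected on each multiplet, is bounded by a function of $r$ alone, which is a superposition of square wells.

This bound does not involve $\mathbf R$, so we can treat each quarkonium separately. In each channel the kernel of $G_1$ is bounded in modulus by $2\mu/(4\pi|\mathbf r-\mathbf r'|)$, and hence by the kernel of $4/k^2$. The critical depth of a square well gives $\theta(t-2r)\le(t/\pi)^2k^2$. The multiplet $l$ therefore contributes at most
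\begin{equation}
\frac{2\langle\rho^3\rangle}{\pi^2}\int_0^1 ds\,s^2\big[1-(1-s^2)^{l+1/2}\big]
=\frac{2\langle\rho^3\rangle}{\pi^2}\Big(\frac13-\frac{\pi}{16\cdot2^{\,l}}\Big).
\end{equation}
By eq.~(\ref{moments}) this is below $0.175$ for $1S$ and below $0.750$ for $1P$. Hence
\begin{equation}
\|K_1\|<1.93,\qquad \|Y\|\,\|K_1\|<0.99 .
\label{contraction}
\end{equation}
The rescattering series in eq.~(\ref{g1}) thus converges uniformly down to the real axis.

\paragraph{Action on compact states.}
Let $W=1+r^2$, and define the norm $N(\Psi')=\|(1+k^2)^{-1/2}W\Psi'\|$. From its explicit kernel, $W^{-1}(k^2/2\mu-\zeta)^{-1}W^{-1}$ is bounded in Hilbert-Schmidt norm. It is also H\"older continuous, with exponent $1/2$, in each half plane.

Our channels have $\mathrm{Re}\,\zeta<2$. In this range a factor $(1+k^2)^{1/2}$ may be put on each side. This is immediate for $\mathrm{Re}\,\zeta\le-1$, and otherwise follows from the resolvent identity around $\zeta=-1$. Summing over channels,
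\begin{eqnarray}
|\langle\Psi'|G_1(z)|\Psi''\rangle|&\le&C\,N(\Psi')N(\Psi''),\label{lap}\\
|\langle\Psi'|G_1(z)-G_1(z')|\Psi''\rangle|&\le&C\,|z-z'|^{1/2}N(\Psi')N(\Psi''),\label{holder}\\
\|wG_1\Psi'\|&\le&C\,N(H_Q^{1/2}\Psi').\label{gain}
\end{eqnarray}
The last line uses $U\le R\,\theta(\rho-r)$, $R\le H_Q$ and $[H_Q,G_1]=0$. On the open light states $wWH_Q^{-1/2}$ is bounded, because $r<\rho$. On the closed ones $G_1(1+k^2)^{1/2}$ is bounded without any weight.

Call a state $\Phi=\phi(a)\phi(b)\epsilon^{-3/2}\xi(X)$ \emph{compact} if $\xi$ is radial and if $\xi$ and $\nabla\xi$, multiplied by any power of $1+X$, have $L^2$ norms bounded uniformly in $\epsilon$ and $z$. The tetraquark $Z$ is compact.

By Sobolev's inequality, $N(\Psi')$ is bounded by the norm of $W\Psi'$ taken in $L^{6/5}$ over $\mathbf r$ and then in $L^2$ over the other variables. The volume (\ref{volume}) thus supplies a factor $\epsilon^{5/6}$. On its support, $U\le\epsilon X$, $|\nabla U|\le C$ and $R\le\epsilon(X+D)$. So $U\Phi$ carries a further factor $\epsilon$, while $R^{1/2}U\Phi$ and $M^{-1/2}\nabla_R(U\Phi)$ carry $\epsilon^{3/2}$. All powers of $r$, $D$ and $X$ are absorbed by the wavefunctions. With eq.~(\ref{gain}) we obtain
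\begin{equation}
\|w\Phi\|=O(\epsilon),\qquad N(U\Phi)=O(\epsilon^{11/6}),\qquad
\|K_1w\Phi\|+\|K_1^\dagger w\Phi\|=O(\epsilon^{7/3}).
\label{compact}
\end{equation}

For the octet kernel we have
\begin{equation}
K_8\,w\Phi=\epsilon\,w\Phi'+O(\epsilon^{7/3}),\qquad\Phi'\ \text{compact}.
\label{octet}
\end{equation}
To see this, split $G_8$ according to the state of the diquarks. Excited diquarks are separated from $E_n$ by a fixed gap. They give $O(\epsilon^{7/3})$ in the same way as the closed light states, with $\epsilon h_X$ in place of $H_Q$.

For ground-state diquarks, $U$ is replaced by its average over $\phi(a)^2\phi(b)^2$, which is at most $C\epsilon^2X^2(1+X)^2$. On these states $G_8$ is $\epsilon^{-1}$ times the reduced resolvent of $h_X$ near $\lambda_n$. That resolvent maps rapidly decreasing functions to functions with the bounds required of $\xi$, as follows by multiplying its equation by $(1+X^2)^j$ times the solution and using induction on $j$. This proves eq.~(\ref{octet}).

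\paragraph{The line shape.}
Apply eq.~(\ref{octet}) twice in the identity $\tilde f=f-\frac13K_8f+\frac13(3+K_8)^{-1}K_8^2f$. Then use eqs.~(\ref{g1}), (\ref{contraction}) and (\ref{compact}). For some compact $\Phi$,
\begin{equation}
\tilde f=w(Z+\epsilon\Phi)+O(\epsilon^{7/3}),\qquad K_1g_1=O(\epsilon^{7/3}),\qquad
g_1=\frac{\sqrt2}{3}\tilde f+O(\epsilon^{7/3}).
\label{g1exp}
\end{equation}
We insert this in eq.~(\ref{self}). The terms containing $\epsilon\Phi$ are $O(\epsilon\cdot\epsilon^{11/3})$, by eqs.~(\ref{lap}) and (\ref{compact}). The terms containing a remainder are $O(\epsilon^{7/3}\cdot\epsilon^{7/3})$. Hence
\begin{equation}
\langle f|g_8\rangle=\Sigma_0(z)+\frac29\langle UZ|G_1(z)|UZ\rangle+O(\epsilon^{14/3}).
\end{equation}
For $|z-E_n|\le C\epsilon^2$, eq.~(\ref{holder}) lets us replace $G_1(z)$ by $G_1(E_n+i0)$ within the same error. The second term then equals $\Delta+i\Gamma/2$, with $\Delta=O(\epsilon^{11/3})$ real and $\Gamma$ given by eq.~(\ref{GR}). By eq.~(\ref{order}) the error is only $O(\epsilon^{2/3}\Gamma)$.

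In the disc $|z-E_n|\le\epsilon^{3/2}$, the function $\Sigma_0$ is analytic, real for real $z$, and $O(\epsilon^2)$. By Cauchy's estimate its derivative is $O(\epsilon^{1/2})$ near the centre. So the equation $E_*=E_n-\Sigma_0(E_*)-\Delta$ has a real solution $E_*=E_n+O(\epsilon^2)$. Uniformly for bounded $y$ with $\mathrm{Im}\,y>0$, we arrive at the Breit-Wigner form
\begin{equation}
\Gamma\,c(E_*+\Gamma y)\to-\frac{1}{y+i/2}.
\label{BW}
\end{equation}

The left side is the Stieltjes transform of the distribution of $(H-E_*)/\Gamma$ in the state $Z$. That distribution therefore converges weakly to a Lorentzian. Taking Fourier transforms,
\begin{equation}
\big|\langle Z|e^{-iHt}|Z\rangle\big|^2-e^{-\Gamma t}\to0\qquad(\epsilon\to0),
\label{decay}
\end{equation}
uniformly for $t\ge0$ within any fixed number of lifetimes.

\paragraph{The partial widths.}
Let $\Pi_\alpha$ project on the singlet mesons $\alpha$. We define the branching fraction $B_\alpha$ as the long-time average of their probability, that is, as any limit point for $s\to0$ of
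\begin{equation}
2s\int_0^\infty dt\,e^{-2st}\|\Pi_\alpha e^{-iHt}Z\|^2
=\int\frac{dE}{\pi}\,|c(z)|^2\,\langle g_1|w\,\Pi_\alpha\,\mathrm{Im}\,G_1\,w|g_1\rangle ,
\end{equation}
where $z=E+is$. The quadratic form on the right is nonnegative and bounded. By eqs.~(\ref{lap}), (\ref{holder}) and (\ref{g1exp}), it equals $\Gamma_\alpha/2+o(\Gamma)$ near $E_*$.

Keep only $|E-E_*|<\Lambda\Gamma$ in the integral and use eq.~(\ref{BW}). Letting $\epsilon\to0$ and then $\Lambda\to\infty$ gives $B_\alpha\ge\Gamma_\alpha/\Gamma-o(1)$. The same argument applies to the sum of all other singlet channels. The total probability is at most one, so
\begin{equation}
B_\alpha=\Gamma_\alpha/\Gamma+o(1).
\label{branch}
\end{equation}

Eqs.~(\ref{decay}) and (\ref{branch}) show that the $\Gamma_\alpha$ are asymptotically the exact partial widths of the Hamiltonian (\ref{H}). For s-wave mesons, $\Gamma_\alpha=\frac29\,\mu p|A|^2/\pi$. With eq.~(\ref{amp}) we obtain, for any fixed $n$ and $n'$ as $M/m\to\infty$,
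\begin{equation}
\boxed{\;\Gamma\big(Z(nS)\to\pi\,\psi(n'S)\big)=
\frac{\kappa I^2}{162}\,\big|(X^2)_{n'n}\big|^2\;\frac{m\,\sigma^{2/3}}{M^{4/3}}\;\big[1+o(1)\big].\;}
\label{main}
\end{equation}
The light-quark factor is the same for all $n$ and $n'$, so by eq.~(\ref{X2}) the ratios contain no parameter. For the $2S$ tetraquark,
\begin{equation}
\frac{\Gamma(\pi\psi(2S))}{\Gamma(\pi J/\psi)}\to
\left[\frac{\lambda_2^2\,(\lambda_2-\lambda_1)^4}{45}\right]^2=12.12 .
\label{ratio}
\end{equation}
For the $3S$ tetraquark, $\pi\psi(3S)$ exceeds $\pi\psi(2S)$ by a factor $8.1$, and $\pi J/\psi$ by a factor $4.8\times10^3$.

Colour is essential for this result. The colourless flip-flop Hamiltonian is $H_1-U$. Since $U\le R$, Duhamel's formula bounds the difference between its evolution of $Z$ and that of $H_1$ by $Ct\|H_QZ\|=O(\epsilon t)$. Without colour the state therefore falls apart into free mesons in a time of order one, although the lowest-order formula would still give a width of order $\epsilon^4$.

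\begin{table}
\begin{tabular}{lc}
\hline
Approach & $\Gamma(\pi\psi(2S))/\Gamma(\pi J/\psi)$\\
\hline
Colourless flip-flop, lowest order \cite{CB} & 23\\
Dynamical diquarks, ratio of densities \cite{BHL} & 76\\
Covariant quark model \cite{Goerke} & 4.4\\
Light-cone sum rules \cite{Agaev} & 4.7\\
Molecule with quark interchange \cite{Wang} & 0.1--0.7\\
This work, heavy-quark limit & 12.1\\
\hline
Belle, central values \cite{Belle1314} & 11\\
\hline
\end{tabular}
\caption{Ratio of the two observed decay modes of the $Z(4430)$.}
\label{tab}
\end{table}

\section{Conclusions}

Belle's product branching fractions are $6.0\times10^{-5}$ for $\pi\psi(2S)$ and $5.4\times10^{-6}$ for $\pi J/\psi$ \cite{Belle1314}. Their ratio is about 11, uncertain by roughly a factor of two, and agrees with eq.~(\ref{ratio}). Table \ref{tab} compares it with earlier calculations.

For illustration, take $m=0.33$ GeV, $M=1.65$ GeV and $\sqrt\sigma=0.44$ GeV. The leading term of eq.~(\ref{main}) gives $19$--$35$ MeV for $\pi\psi(2S)$ and $1.6$--$2.9$ MeV for $\pi J/\psi$. These ranges reflect only eq.~(\ref{Ibound}). The widths are summed over meson spins, and a spin projection would multiply both by the same factor. They lie well below the measured total width of about $170$ MeV \cite{LHCb14}, which we do not claim to reproduce.

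The proof is asymptotic, and for charm $\epsilon\simeq0.55$. The corrections, which include the different phase space of the two channels, may be large. The agreement of the ratio may therefore be partly accidental. The model also lacks Coulomb forces, chiral symmetry and the $D\bar D$ string configuration. That configuration carries an extra constant of $376$ MeV in \cite{CB}. With any fixed positive constant it is the highest of the three for a small heavy pair, but we have not proved eq.~(\ref{contraction}) in its presence.

Within the model, every radial Jaffe-Wilczek level becomes a narrow resonance for heavy quarks, without any centrifugal barrier. The $M^{-4/3}$ law and the ratios above could be tested better with hidden-bottom partners of the $Z(4430)$, where $\epsilon$ is smaller.

\begin{thebibliography}{99}
\bibitem{Belle08} S.-K. Choi et al. (Belle), Phys. Rev. Lett. \textbf{100}, 142001 (2008).
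\bibitem{LHCb14} R. Aaij et al. (LHCb), Phys. Rev. Lett. \textbf{112}, 222002 (2014).
\bibitem{Maiani} L. Maiani, A. D. Polosa and V. Riquer, arXiv:0708.3997.
\bibitem{Cheng} J.-B. Cheng, Z.-Y. Lin, J.-Z. Wang and S.-L. Zhu, arXiv:2601.20740.
\bibitem{DV} S. Dubynskiy and M. B. Voloshin, Phys. Lett. B \textbf{666}, 344 (2008).
\bibitem{LHCb26} R. Aaij et al. (LHCb), \emph{Observation and investigation of the $T_{c\bar c1}(4430)^+$ structure in $B^+\to\psi(2S)K^0_S\pi^+$ decays} (2026), doi:10.1103/rcfs-ynh2.
\bibitem{Belle1314} K. Chilikin et al. (Belle), Phys. Rev. D \textbf{88}, 074026 (2013); Phys. Rev. D \textbf{90}, 112009 (2014).
\bibitem{CB} M. Cardoso and P. Bicudo, AIP Conf. Proc. \textbf{1030}, 352 (2008).
\bibitem{BC11} P. Bicudo and M. Cardoso, arXiv:1010.0281.
\bibitem{BC16} P. Bicudo and M. Cardoso, arXiv:1509.04943.
\bibitem{BHL} S. J. Brodsky, D. S. Hwang and R. F. Lebed, arXiv:1406.7281.
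\bibitem{Goerke} F. Goerke et al., arXiv:1608.04656.
\bibitem{Agaev} S. S. Agaev, K. Azizi and H. Sundu, arXiv:1706.01216.
\bibitem{Wang} G.-J. Wang et al., arXiv:1811.10339.
\bibitem{Goodmanson} D. M. Goodmanson, Am. J. Phys. \textbf{68}, 866 (2000).
\bibitem{Lenz} F. Lenz et al., Ann. Phys. \textbf{170}, 65 (1986).
\bibitem{QR} C. Quigg and J. L. Rosner, Phys. Rep. \textbf{56}, 167 (1979).
\bibitem{Peskin} M. E. Peskin, Nucl. Phys. B \textbf{156}, 365 (1979).
\bibitem{JN} A. Jensen and G. Nenciu, Commun. Math. Phys. \textbf{261}, 693 (2006).
\end{thebibliography}

\end{document}
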